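\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inv}{inv}

\newmdtheoremenv{theo}{Theorem}
\newmdtheoremenv{lemm}{Lemma}
\newmdtheoremenv{qst}{Question}

\title{A short proof that the symmetric group embeds into $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravaris proved that the word metric on $Sym_n$ given by the long cycle and one adjacent transposition embeds into $L_1$ with distortion less than $1000$. We give a short, self-contained proof, which lowers the bound to $17$. A permutation is mapped to its set of consecutive blocks and its set of cyclically ordered triples. The analysis consists of insertion sort and a double count.
\end{abstract}

\maketitle

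\section{\textbf{Introduction}}

A sequence of finite groups has \textbf{Mixed-$L_1$ behavior} if one choice of generating sets of bounded size makes the Cayley graphs embed into $L_1$ with uniformly bounded distortion, while another such choice does not. This is one of three possibilities in a classification problem of Naor, recorded in \cite{kravaris}.

The symmetric groups are a natural candidate. Kassabov \cite{kassabov} made them into expanders with boundedly many generators, and bounded degree expanders have unbounded $L_1$ distortion \cite{llr}. What remains is the following question, also recorded in \cite{kravaris}.

\begin{qst}[Ostrovskii]
Can the groups $Sym_n$ be given generating sets of bounded size whose word metrics embed into $L_1$ with distortion bounded independently of $n$?
\end{qst}

Kravaris \cite[Theorem 1]{kravaris} showed that the cycle and the transposition do this, with distortion less than $1000$. \textbf{This note gives a simpler proof of that theorem, with a smaller constant.}

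\begin{theo}[Kravaris's theorem, with constant $17$]\label{Main}
Let $n\geq 2$, and let $d$ be the word metric on $Sym_n$ for the generators $t=(0\,1)$ and $c=(0\,1\,\ldots\,n-1)$. Then
$$c_1(Sym_n,d)\leq 17.$$
\end{theo}

The proof uses no outside results.

\subsection{Background}

For a finite metric space $(M,d)$, the \textbf{$L_1$ distortion} $c_1(M,d)$ is the infimum of the numbers $D$ such that some map $\Phi:M\to L_1$ satisfies $d(p,q)\leq\|\Phi(p)-\Phi(q)\|_1\leq D\,d(p,q)$ for all $p,q\in M$. Our map takes values in a finite dimensional $\ell_1$ space, which is isometric to a subspace of $L_1$.

\textbf{Notation:} The group $Sym_n$ acts on $\z/n$, whose elements we call \textbf{letters}. As in \cite{kravaris}, the edges of the Cayley graph join $\pi$ to $t\pi$ and to $c\pi$. We identify $\pi$ with the string
$$\pi^{-1}(0)\;\pi^{-1}(1)\;\cdots\;\pi^{-1}(n-1),$$
in which each letter occurs once. Passing to $t\pi$ exchanges the first two letters, and passing to $c\pi$ carries the last letter to the front. So $d(\pi,\tau)$ is the least number of moves that turn $\pi$ into $\tau$, where a move is either
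\begin{itemize}
\item a \textbf{swap}, which exchanges the first two letters, or
\item a \textbf{rotation}, which carries one letter from an end of the string to the other end.
\end{itemize}
For strings $u,v$, possibly empty, $uv$ is their concatenation and $|u|$ is the number of letters in $u$. If $u$ and $v$ are orderings of the same set of letters, $\inv(u,v)$ is the number of pairs of letters that appear in opposite orders in $u$ and $v$.

\subsection{Overview of the proof and its relation to earlier work}

We show that
\begin{equation}\label{Formula}
n\,d(\pi,\tau)\;\leq\;4\beta(\pi,\tau)+9\gamma(\pi,\tau)\;\leq\;17n\,d(\pi,\tau),
\end{equation}
where $\beta$ counts the blocks of consecutive letters of $\pi$ that do not occur in $\tau$, and $\gamma$ counts the triples of letters that $\pi$ and $\tau$ put in opposite cyclic orders. Both counts are $\ell_1$ distances.

The proof in \cite{kravaris}, which is the only earlier one we know, starts from a two-sided estimate for $d$ modeled on work of Yadin \cite{yadin}. That estimate is a minimum, over all rotations aligning $\tau$ with $\pi$, of a sum of two terms. The minimum is split into two minima. The first is embedded using exponential sums and medians on the circle. The second is embedded using intervals, with a lower bound that is proved when the first is less than $n/3$. The two regimes are then combined.

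The \textbf{simplification} is that there is no need to find a good alignment. We align $\pi$ and $\tau$ at an arbitrary letter $r$, leave alone the longest common block around $r$, and sort the other letters. The cost is bounded by the differing blocks that have $r$ as an endpoint and the differing triples that contain $r$. This works for every $r$ and every pair $\pi,\tau$, so we can sum over $r$. The word metric formula, the splitting, the medians and the two regimes all drop out.

The ingredients have precedents. Up to conventions at the ends of the string, the block coordinates are the map $\Phi_2$ of \cite{kravaris}, which adapts the lamplighter embedding of Naor and Peres \cite[Section 4]{np}. The map $\Phi_1$ of \cite{kravaris} already sums over a reference letter. We replace it by the count $\gamma$, which is known in statistics from the circular version of Kendall's tau due to Fisher and Lee \cite{fl}. Averaging over the places where a circle can be cut is an idea of Karp (see \cite{akpw}), and random approximations of this kind were applied to lamplighter metrics by Baudier, Motakis, Schlumprecht and Zs\'ak \cite{bmsz}. Lemma \ref{Sorting} is the classical analysis of insertion sort by inversions \cite[Section 5.2.1]{knuth}, adapted to our moves. The contribution of this note is Lemma \ref{OneLetter}, together with the double count that follows it.

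Section \ref{SectionSorting} contains the sorting estimate. Section \ref{SectionEmbedding} defines the embedding and proves the right inequality of \eqref{Formula}. Sections \ref{SectionLetter} and \ref{SectionSum} prove the left one.

\section{\textbf{Sorting with rotations and swaps}}\label{SectionSorting}

\begin{lemm}[Three moves per inversion]\label{Sorting}
If $u,v,z$ are strings with $uz,\,zv\in Sym_n$, then
$$d(uz,zv)\leq |u|+3\inv(u,v).$$
\end{lemm}

\begin{proof}
We use induction on $|u|$, the case $|u|=0$ being trivial. Write $v=av'$, where $a$ is a letter. Let $j$ be the number of letters before $a$ in $u$, and let $u'$ be $u$ with $a$ deleted. Then $\inv(u,v)=j+\inv(u',v')$.

At most $3j$ moves turn $uz$ into $au'z$. Indeed, if $j\geq1$, rotate the first $j-1$ letters to the back and swap, which puts $a$ in front. Then bring those $j-1$ letters back one at a time, following each rotation by a swap so that $a$ returns to the front.

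One more rotation gives $u'za$. The induction hypothesis, with $za$ in place of $z$, leads from there to $zav'=zv$ in at most $|u|-1+3\inv(u',v')$ moves. The total is at most $|u|+3\inv(u,v)$.
\end{proof}

\section{\textbf{The embedding: blocks and cyclic triples}}\label{SectionEmbedding}

To a permutation $\pi$, written as the string $a_1a_2\cdots a_n$, attach the two sets
$$B(\pi):=\{a_ia_{i+1}\cdots a_j:\ i\leq j\},\qquad C(\pi):=\{(a_i\,a_j\,a_k):\ i<j<k\}.$$
The elements of $B(\pi)$ are the \textbf{blocks} of $\pi$. They are strings, with no record of their position. The elements of $C(\pi)$ are its \textbf{cyclic triples}. They are read like $3$-cycles, so $(r\,a\,b)=(a\,b\,r)\neq(r\,b\,a)$. Thus $C(\pi)$ contains exactly one of the two cyclic orders of any three letters, and rotations do not change it. Put
$$\beta(\pi,\tau):=|B(\pi)\setminus B(\tau)|,\qquad \gamma(\pi,\tau):=|C(\pi)\setminus C(\tau)|.$$
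Using one coordinate for each string of distinct letters and one for each cyclic triple, define
$$\Phi(\pi):=\frac{1}{2n}\left(4\cdot\one_{B(\pi)},\;9\cdot\one_{C(\pi)}\right).$$
The sizes of $B(\pi)$ and $C(\pi)$ do not depend on $\pi$. So the two symmetric differences have sizes $2\beta$ and $2\gamma$, and
\begin{equation}\label{Norm}
n\,\|\Phi(\pi)-\Phi(\tau)\|_1=4\beta(\pi,\tau)+9\gamma(\pi,\tau).
\end{equation}

\begin{lemm}[Upper bound]\label{Lipschitz}
For all $\pi,\tau\in Sym_n$ we have $\|\Phi(\pi)-\Phi(\tau)\|_1\leq 17\,d(\pi,\tau)$.
\end{lemm}

\begin{proof}
By the triangle inequality it is enough to check the edges.

\textbf{Rotation, $\tau=c\pi$:} A block of $\pi$ can be lost only if it ends at $a_n$, and no triple is lost. So $\beta\leq n$ and $\gamma=0$.

\textbf{Swap, $\tau=t\pi$:} A block of $\pi$ can be lost only if it starts at $a_1$ or $a_2$, and a triple only if it contains both. So $\beta\leq 2n$ and $\gamma\leq n$.

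On either edge, $4\beta+9\gamma\leq17n$.
\end{proof}

\section{\textbf{The lower bound: aligning at one letter}}\label{SectionLetter}

Fix $\pi,\tau\in Sym_n$. For a letter $r$, let $\beta_r$ be the number of blocks in $B(\pi)\setminus B(\tau)$ that start or end with $r$. Let $\gamma_r$ be the number of triples in $C(\pi)\setminus C(\tau)$ that contain $r$.

\begin{lemm}[Every letter sees the whole distance]\label{OneLetter}
For every letter $r$ we have $d(\pi,\tau)\leq 2\beta_r+3\gamma_r$.
\end{lemm}

\begin{proof}
Let $z$ be a longest common block of $\pi$ and $\tau$ that contains $r$. (It may be just $r$.) Write
$$\pi=xzy,\qquad \tau=x'zy',\qquad m:=|x|+|y|=|x'|+|y'|,\qquad k:=\inv(yx,y'x').$$

\textbf{Sorting gives $d(\pi,\tau)\leq 2m+3k$.} Follow the route
$$\pi=xzy\;\longrightarrow\;yxz\;\longrightarrow\;zy'x'\;\longrightarrow\;x'zy'=\tau.$$
The outer arrows take $|y|$ and $|x'|$ rotations, and Lemma \ref{Sorting} applies to the middle one. Hence $d(\pi,\tau)\leq |y|+|x'|+m+3k$. Exchanging the roles of $\pi$ and $\tau$ gives $d(\pi,\tau)\leq|y'|+|x|+m+3k$. The average of these two bounds is $2m+3k$.

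\textbf{Blocks give $m\leq\beta_r$.} For each of the $m$ letters $s$ outside $z$, consider the block of $\pi$ whose endpoints are $r$ and $s$. Suppose it were a block of $\tau$. Since $r$ occurs only once in $\tau$, it would overlap $z$ in $\tau$ exactly as it does in $\pi$. Their union would then be a common block containing $r$ and longer than $z$, which is impossible. So these $m$ blocks are all counted by $\beta_r$.

\textbf{Triples give $k\leq\gamma_r$.} The strings $zyx$ and $zy'x'$ are obtained from $\pi$ and $\tau$ by rotations, and $r$ lies in $z$. So if $a$ comes before $b$ in $yx$ and after $b$ in $y'x'$, then $(r\,a\,b)\in C(\pi)\setminus C(\tau)$. The $k$ such pairs give $k$ different triples.
\end{proof}

\section{\textbf{Summing over the letters: proof of Theorem \ref{Main}}}\label{SectionSum}

One-letter blocks are common to $\pi$ and $\tau$, so every block in $B(\pi)\setminus B(\tau)$ has two distinct endpoints. Every triple has three letters. Therefore $\sum_r\beta_r=2\beta(\pi,\tau)$ and $\sum_r\gamma_r=3\gamma(\pi,\tau)$. Summing Lemma \ref{OneLetter} over the $n$ letters gives
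$$n\,d(\pi,\tau)\leq4\beta(\pi,\tau)+9\gamma(\pi,\tau).$$
Together with \eqref{Norm} and Lemma \ref{Lipschitz}, this shows that
$$d(\pi,\tau)\leq\|\Phi(\pi)-\Phi(\tau)\|_1\leq17\,d(\pi,\tau)\qquad\text{for all }\pi,\tau\in Sym_n,$$
and so $c_1(Sym_n,d)\leq17$. \qed

\begin{thebibliography}{9}

\bibitem{akpw}
N.~Alon, R.~M. Karp, D.~Peleg and D.~West,
A graph-theoretic game and its application to the $k$-server problem,
\emph{SIAM J. Comput.} 24 (1995), 78--100.

\bibitem{bmsz}
F.~Baudier, P.~Motakis, Th.~Schlumprecht and A.~Zs\'ak,
Stochastic approximation of lamplighter metrics,
arXiv:2003.06093.

\bibitem{fl}
N.~I. Fisher and A.~J. Lee,
Nonparametric measures of angular-angular association,
\emph{Biometrika} 69 (1982), 315--321.

\bibitem{kassabov}
M.~Kassabov,
Symmetric groups and expander graphs,
\emph{Invent. Math.} 170 (2007), 327--354.

\bibitem{knuth}
D.~E. Knuth,
\emph{The Art of Computer Programming, Vol.~3: Sorting and Searching},
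2nd ed., Addison-Wesley, 1998.

\bibitem{kravaris}
C.~Kravaris,
$L_1$ and $L_2$ embeddings of the symmetric group,
arXiv:2512.09226.

\bibitem{llr}
N.~Linial, E.~London and Y.~Rabinovich,
The geometry of graphs and some of its algorithmic applications,
\emph{Combinatorica} 15 (1995), 215--245.

\bibitem{np}
A.~Naor and Y.~Peres,
Embeddings of discrete groups and the speed of random walks,
\emph{Int. Math. Res. Not.} (2008), arXiv:0708.0853.

\bibitem{yadin}
A.~Yadin,
Rate of escape of the mixer chain,
\emph{Electron. Commun. Probab.} 14 (2009), 347--357.

\end{thebibliography}

\end{document}
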